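# Maximal work as an exact fingerprint of non-Markovianity in coupled qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Memory effects are usually certified by tomography, and it would be useful to read them from an energy balance instead. We solve this problem for a driven qubit whose environment is a second, thermally damped qubit, a system in which numerics had suggested that memory suppresses the average work. For exchange coupling we find the exact maximum of the long-time power over all time-dependent local drives, and show that a monochromatic field attains it. For resonant qubits with frequency $\omega$ and bare decay rate $\kappa$, the undriven dynamics is non-Markovian if and only if a resonant drive can deliver more power than $\kappa\omega/10$. This holds at every temperature. The optimal power increases with the degree of non-Markovianity and determines it in closed form. We also treat detuning and counter-rotating terms, and give a necessary and sufficient finite-time test for memory chains of any length.

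## I. Introduction

An environment with structure can return information that it has taken from a quantum system [1]. Such memory is defined through revivals of distinguishability [2], failure of divisibility [3], or growth of the volume of accessible states [4]. Each definition refers to the reduced map, which is costly to reconstruct.

Several authors have therefore looked for simpler signatures. Memory has been related to revivals of extractable work [5], to response functions [6], to the work distillable from multitime processes [7], and to driven steady states [8]. Driving, memory and entropy production have recently been studied together numerically [9]. Abiuso and Giovannetti found that adding bath degrees of freedom to the dynamics raises the power of optimized Carnot and Otto cycles [10], although such gains may only reflect a stronger effective coupling (see the discussion in [11]).

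Our starting point is the work of Hamedani Raja, Borrelli, Schmidt, Pekola and Maniscalco [12]. They coupled a driven "cold" qubit (CQ) to a "thermal" qubit (TQ) that dissipates into a Markovian bath, and located the onset of non-Markovianity numerically. From a few work curves under weak sinusoidal driving, they proposed that suppressed work signals memory. An exact threshold for a related cooled-qubit model was found in [13], and the zero-temperature steady state of a chain under a constant resonant drive was constructed in [14]. To our knowledge, neither the optimum over arbitrary drives nor a necessary and sufficient power criterion has been obtained.

Here we derive both. At resonance, a Markovian CQ cannot transfer more than $\kappa/10$ quanta per unit time to the bath, however it is driven. Every non-Markovian CQ exceeds this value under a suitable constant drive, by a factor of up to five. The suppression seen in [12] is thus a property of a fixed drive amplitude, and we determine exactly when it occurs in the stationary power.

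Section II reduces the model to ten linear equations. Section III locates the crossover, Sec. IV contains the results on work, and Sec. V concludes. The appendices treat counter-rotating terms and longer chains.

## II. The model and its closed equations

Let $\boldsymbol\sigma$ and $\boldsymbol\tau$ be the Pauli operators of the CQ and the TQ, and set $\hbar=k_B=1$. The Hamiltonian is

$$
H(t)=\tfrac12\mathbf B(t)\cdot\boldsymbol\sigma+\tfrac{\omega}{2}\tau_z+H_I,\qquad H_I=\tfrac12(\mathbf a\cdot\boldsymbol\sigma)\tau_x+\tfrac12(\mathbf b\cdot\boldsymbol\sigma)\tau_y. \tag{1}
$$

A *drive* is any bounded, continuously differentiable $\mathbf B(t)$. The undriven CQ has $\mathbf B=\omega_1\mathbf e_z$, and $\Delta=\omega_1-\omega$ is the detuning.

The *Ising* coupling $J\sigma_x\tau_x$ of [12] has $\mathbf a=2J\mathbf e_x$ and $\mathbf b=0$, with $J>0$. Its rotating-wave form, the *exchange* coupling, has $\mathbf a=J\mathbf e_x$ and $\mathbf b=J\mathbf e_y$. We use the exchange coupling unless stated otherwise.

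As in [12], the dynamics is defined by

$$
\dot\rho=-i[H(t),\rho]+\gamma_\downarrow\mathcal D[\tau_-]\rho+\gamma_\uparrow\mathcal D[\tau_+]\rho,\qquad \gamma_{\downarrow,\uparrow}=\tfrac\kappa2\left[\coth\tfrac{\beta\omega}{2}\pm1\right], \tag{2}
$$

where $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$ and $0<\beta\le\infty$. We abbreviate

$$
\zeta=\tanh\frac{\beta\omega}{2},\qquad \gamma=\frac{\kappa}{2\zeta},\qquad K^2=J^2+\gamma^2,\qquad \eta=\frac{J^2}{K^2}. \tag{3}
$$

Define $\mathbf r=\langle\boldsymbol\sigma\rangle$, $\mathbf p=\langle\boldsymbol\sigma\tau_x\rangle$, $\mathbf q=\langle\boldsymbol\sigma\tau_y\rangle$ and $m=\langle\tau_z\rangle$. The adjoint dissipator maps $\tau_{x,y}$ to $-\gamma\tau_{x,y}$ and $\tau_z$ to $-2\gamma(\tau_z+\zeta)$. The Pauli algebra then gives, for any drive,

$$
\begin{aligned}
\dot{\mathbf r}&=\mathbf B\times\mathbf r+\mathbf a\times\mathbf p+\mathbf b\times\mathbf q,\\
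\dot{\mathbf p}&=\mathbf B\times\mathbf p-\omega\mathbf q+\mathbf a\times\mathbf r+m\mathbf b-\gamma\mathbf p,\\
\dot{\mathbf q}&=\mathbf B\times\mathbf q+\omega\mathbf p+\mathbf b\times\mathbf r-m\mathbf a-\gamma\mathbf q,\\
\dot m&=\mathbf a\cdot\mathbf q-\mathbf b\cdot\mathbf p-2\gamma(m+\zeta).
\end{aligned} \tag{4}
$$

This closure reflects a free-fermion structure [15]. All Hamiltonian terms in (4) are antisymmetric. With $S=|\mathbf r|^2+|\mathbf p|^2+|\mathbf q|^2+m^2$ and $u=m+\zeta$, we therefore have the drive-independent identity

$$
\tfrac12\dot S=-\gamma\left(|\mathbf p|^2+|\mathbf q|^2\right)+2\gamma u(\zeta-u). \tag{5}
$$

We call (4) with $\zeta=0$, at fixed $\gamma$, the homogeneous system. For constant $\mathbf B$, its eigenvalues have nonpositive real part by (5). An eigenvector with imaginary eigenvalue must have $\mathbf p=\mathbf q=0$ and $m=0$, and hence $\mathbf a\times\mathbf r=\mathbf b\times\mathbf r=0$.

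For exchange coupling this forces $\mathbf r=0$. For the undriven Ising model with $\omega_1\neq0$ it forces $\mathbf r\parallel\mathbf e_x$, which contradicts $\mathbf B\times\mathbf r\propto\mathbf r$. In both cases the solution of (4) converges to a unique stationary point.

The exchange coupling is unchanged in a frame rotating at $\omega_D$ for both qubits. In that frame $\omega$ becomes $\omega-\omega_D$, and

$$
\mathbf B(t)=(\Omega\cos\omega_Dt,\ \Omega\sin\omega_Dt,\ \omega_D) \tag{6}
$$

becomes the constant field $\Omega\mathbf e_x$. We call (6) with $\omega_D=\omega$ the *resonant drive*.

## III. Memory effects in the undriven CQ

Let the TQ start in its thermal state, uncorrelated with the CQ. The reduced map is affine, $\mathbf r(t)=A(t)\mathbf r(0)+\mathbf T(t)$. The volume of accessible states and the associated measure are [4]

$$
V(t)=|\det A(t)|,\qquad \mathcal N=\int_{\dot V>0}\dot V\,dt .
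$$

We call the dynamics non-Markovian if $\mathcal N>0$.

Work in the frame rotating at $\omega_1$. For $c=r_x+ir_y$ and $v=q_z-ip_z$, Eqs. (4) give $\dot c=Jv$ and $\dot v=-Jc-(\gamma+i\Delta)v$. Thus $c(t)=g(t)c(0)$, where

$$
\ddot g+(\gamma+i\Delta)\dot g+J^2g=0,\qquad g(0)=1,\quad \dot g(0)=0. \tag{7}
$$

With $2\xi=p_y-q_x+i(p_x+q_y)$, the homogeneous equations for the populations are

$$
\dot r_z=2J\,\mathrm{Re}\,\xi,\qquad \dot m=-2J\,\mathrm{Re}\,\xi-2\gamma m,\qquad \dot\xi=-(\gamma+i\Delta)\xi-J(r_z-m).
$$

They are solved by $r_z=|g|^2$, $m=|\dot g|^2/J^2$ and $\xi=g^*\dot g/J$. The product state with $r_z=m=-\zeta$ is stationary, so

$$
r_z(t)+\zeta=|g(t)|^2\,[r_z(0)+\zeta],\qquad V=|g|^4. \tag{8}
$$

The map is therefore generalized amplitude damping, governed by the amplitude of the damped Jaynes–Cummings model [1] with a thermal width $\gamma$.

If $|g|$ is nonincreasing, the analytic function $g$ has no zero. The intermediate maps then have the same form with amplitude $g(t)/g(s)$ and are completely positive. Otherwise both the volume and the trace distance revive. The definitions of [2–4] thus agree here.

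At resonance, (7) describes a damped oscillator. *The dynamics is non-Markovian exactly when*

$$
J>J_{\rm th}=\frac\gamma2=\frac\kappa4\coth\frac{\beta\omega}{2}. \tag{9}
$$

Above threshold, put $\nu=\sqrt{J^2-\gamma^2/4}$. Then $|g|$ rises from zero to the maximum $e^{-k\pi\gamma/2\nu}$ at $t=k\pi/\nu$, for each $k\ge1$. Summing the fourth powers gives

$$
\mathcal N=\left(e^{2\pi\gamma/\nu}-1\right)^{-1}, \tag{10}
$$

which is strictly increasing in $J$.

For the Ising coupling at resonance, with $\gamma\le2\omega$, Appendix A proves that the exact threshold is

$$
J_{\rm th}^2=\frac\omega2\left(\sqrt{\omega^2+\gamma^2}-\omega\right). \tag{11}
$$

These formulas replace the power-law fit of [12]. For $\kappa\ll\omega$, Eq. (2) gives $J_{\rm th}/\kappa\simeq1/4$ at low temperature, rather than the value 1 quoted there.

*For every $\Delta\neq0$ there is also a single threshold $J_{\rm th}\ge0$, with memory exactly for $J>J_{\rm th}$. It vanishes if and only if $\varrho\ln\varrho\ge3\pi/2$, where $\varrho=|\Delta|/\gamma$.*

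To prove this, take $\Delta>0$, since changing its sign conjugates $g$. Write $\sqrt{(\gamma+i\Delta)^2-4J^2}=x+iy$ with $x,y>0$. Then

$$
xy=\gamma\Delta,\qquad 4J^2\gamma^2=(\gamma^2-x^2)(\gamma^2+y^2).
$$

As $J$ grows from 0 to $\infty$, $x$ decreases from $\gamma$ to 0 and $y$ increases from $\Delta$ to $\infty$. Solving (7) and setting $\theta=yt$ gives

$$
-\frac{d|g|^2}{dt}=\frac{2J^2e^{-\gamma t}}{x^2+y^2}F(\theta),\qquad F=\gamma\cosh\frac{x\theta}{y}+x\sinh\frac{x\theta}{y}-\gamma\cos\theta+y\sin\theta .
$$

We have $F>0$ on $(0,\pi]$ and $F(\theta+2\pi)>F(\theta)$, so only $\theta\in(\pi,2\pi)$ matters. There $F$ is strictly decreasing in $J$ and tends to $-\infty$. This gives a unique threshold.

As $J\to0$, $e^{-\theta/\varrho}F/\gamma$ converges uniformly on $[\pi,2\pi]$ to $1-e^{-\theta/\varrho}(\cos\theta-\varrho\sin\theta)$. The minimum of this function is $1-\varrho e^{-3\pi/2\varrho}$, at $\theta=3\pi/2$. The threshold vanishes exactly when this minimum is nonpositive, which proves the claim. The critical value $\varrho\approx3.64$ is consistent with the numerical onset reported for the Jaynes–Cummings model [16].

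## IV. Average work

The average work is $W(t)=\int_0^t\langle\partial_sH\rangle ds$ [17]. The net number of quanta delivered to the bath is $n(t)=\gamma\int_0^tu\,ds$. With $E=\langle H_I\rangle$, Eq. (2) gives

$$
W(t)=\langle H\rangle_t-\langle H\rangle_0+\gamma\int_0^t(\omega u+E)\,ds. \tag{12}
$$

We define the long-time power and flux by $P=\limsup_{t\to\infty}W/t$ and $\Phi=\limsup_{t\to\infty}n/t$.

### A. The optimum over all drives

Our main result is the following. *For every drive, initial state and temperature,*

$$
\boxed{\ \Phi\le\Phi_*=\frac{\kappa\eta}{2},\qquad P\le P_*=\frac{\kappa\eta}{4}\left(\omega+\sqrt{\omega^2+K^2}\right).\ } \tag{13}
$$

*Both bounds are attained by the drive (6) with $\Omega=\sqrt2J$, the first at $\omega_D=\omega$ and the second at $\omega_D=\sqrt{\omega^2+K^2}$.*

The proof adapts the observation that coherent control cannot change the purity [18]. Here the role of the purity is played by the partial norm $S$.

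Let $I=J(q_x-p_y)$, so that $\dot m=I-2\gamma u$. Since $E=J(p_x+q_y)/2$, we have

$$
|\mathbf p|^2+|\mathbf q|^2\ge\frac{I^2+4E^2}{2J^2}. \tag{14}
$$

Choose times tending to infinity along which the relevant $\limsup$ is attained and all the time averages below converge. Denote these averages by a bar.

Derivatives of bounded quantities average to zero, so $\bar I=2\gamma\bar u$. Equation (5) and $\overline{u^2}\ge\bar u^2$ likewise give

$$
\overline{|\mathbf p|^2+|\mathbf q|^2}\le2\bar u(\zeta-\bar u). \tag{15}
$$

Averaging (14) and using convexity again, we obtain

$$
K^2\bar u^2+\bar E^2\le J^2\zeta\,\bar u. \tag{16}
$$

The point $(K\bar u,\bar E)$ thus lies in the disc with center $(R,0)$ and radius $R=J^2\zeta/2K$. Maximizing $\Phi=\gamma\bar u$ and $P=\gamma(\omega\bar u+\bar E)$ over this disc gives (13).

For attainment, use the rotating frame of (6). Set $\delta=\omega_D-\omega$, $\mathbf e=\mathbf e_x+i\mathbf e_y$ and $\mathbf w=\mathbf p+i\mathbf q$. Then

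$$
\dot{\mathbf w}=\Omega\,\mathbf e_x\times\mathbf w+J\,\mathbf e\times\mathbf r-iJm\,\mathbf e-(\gamma+i\delta)\mathbf w .
$$

Take

$$
\mathbf w=\alpha\mathbf e,\qquad \mathbf r=\frac\Omega J(\mathrm{Re}\,\alpha,\ \mathrm{Im}\,\alpha,\ 0),\qquad \alpha=-\frac{iJm}{\gamma+i\delta}.
$$

This gives $\dot{\mathbf w}=0$ and $\dot{\mathbf r}=(\Omega^2/J-2J)\,\mathrm{Im}\,\alpha\ \mathbf e_z$, which vanishes at $\Omega=\sqrt2J$.

The remaining condition $\dot m=0$ reads $J\,\mathrm{Im}\,\alpha=\gamma u$. It yields $u=\zeta J^2/(K^2+\delta^2)$ and $E=J\,\mathrm{Re}\,\alpha=u\delta$. This stationary point attracts all solutions by Sec. II, so

$$
\Phi=\frac\kappa2\,\frac{J^2}{K^2+\delta^2},\qquad P=\omega_D\Phi .
$$

At $\delta=0$ we get $\Phi_*$. At $\omega_D^2=\omega^2+K^2$ we have $K^2+\delta^2=2\omega_DK^2/(\omega_D+\omega)$, and we get $P_*$. This completes the proof.

The flux bound also has a finite-time form. Insert (14) into (5), drop $E^2$, and bound $u^2$ and $I^2$ from below by their tangents at $u=\eta\zeta$ and $I=2\gamma\eta\zeta$. The result is

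$$
\gamma u-\Phi_*\le-\frac{d}{dt}\left[\frac{S}{4\zeta}+(1-\eta)m\right].
$$

Since $S\ge m^2$, the bracket is at least $-\zeta(1-\eta)^2$. In the stationary state $r_z=m=-\zeta$ it equals $\zeta/2-\zeta(1-\eta)$. Starting from that state, every drive therefore obeys $n(t)\le\Phi_*t+\zeta/2$ at all times.

### B. A necessary and sufficient criterion

The threshold (9) is $\eta=1/5$, and both $\Phi_*$ and $P_*$ increase strictly with $J$. A resonant drive has $P=\omega\Phi$, as Sec. IV C shows. *At resonance and at any temperature, the following are therefore equivalent:*

1. *The undriven CQ is non-Markovian.*
2. *Some resonant drive gives $P>\kappa\omega/10$.*
3. *Some drive gives $\Phi>\kappa/10$.*
4. *Some drive gives $P>\frac{\kappa}{20}\left(\omega+\sqrt{\omega^2+5\gamma^2/4}\right)$.*

Test 2 requires only an amplitude scan of the stationary power. Neither $J$ nor the temperature needs to be known.

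The test is also quantitative. The peak power $P_{\max}$ of the scan gives $\eta=2P_{\max}/\kappa\omega$, and (10) becomes

$$
\mathcal N=\left[\exp\left(4\pi\sqrt{\frac{1-\eta}{5\eta-1}}\right)-1\right]^{-1}\qquad(\eta>1/5). \tag{17}
$$

For $\Delta\ne0$, the optimum $P_*$ is unchanged, because a drive may retune the CQ. By the uniqueness of the threshold, memory is present exactly when $P_*$ exceeds its value at $J_{\rm th}(\Delta,\gamma)$.

For the Ising coupling, Appendix B proves that every drive obeys

$$
P\le\frac{\kappa\omega}{2}\left(\eta+\frac{2J}{\omega}+\frac{\gamma^2}{2\omega^2}\right). \tag{18}
$$

It also shows that, at resonance, the drive $\lambda_0\sin(\omega t)\sigma_x$ of [12] with $\lambda_0=\sqrt2J$ gives $2P/\kappa\omega=\eta+O(1/\omega)$ at fixed $J,\kappa,\gamma$.

Together with (11), this extends the criterion to the Ising model for each $J\ne\gamma/2$ and all large $\omega$: memory is present exactly when some drive exceeds $\kappa\omega/10$. For the ratio $\kappa/\omega=0.01$ used in [12], at low temperature, (18) raises the Markovian ceiling on $2P/\kappa\omega$ only from $0.2$ to about $0.205$.

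### C. When memory suppresses work

Consider the resonant drive with arbitrary amplitude. In the rotating frame, substitution verifies that the stationary solution of (4) has $r_x=p_x=q_y=q_z=0$ and

$$
\begin{aligned}
r_y&=k\Omega(\Omega^2+2\gamma^2),& r_z&=k\gamma(\Omega^2-2J^2),& p_z&=-\Omega r_z/J,\\
p_y&=-k\Omega^2K^2/J,& q_x&=k\Omega^2(\Omega^2+\gamma^2-J^2)/J,& m&=r_z-\gamma q_x/J.
\end{aligned}
$$

The constant $k$ is fixed by $\Omega r_y=2\gamma(m+\zeta)$. Since $E=0$,

$$
P=\omega\Phi=\frac{\kappa\omega}{2}\,J^2\left[K^2+\frac{\gamma^2(\Omega^2-2J^2)^2}{\Omega^2(\Omega^2+2\gamma^2)}\right]^{-1}. \tag{19}
$$

At fixed $\Omega$, the $J$-dependent part of $1/P$ is a positive multiple of $2J^2+\Omega^2(\Omega^2+\gamma^2)/J^2$. The power therefore rises until $J^4=\Omega^2(\Omega^2+\gamma^2)/2$ and falls afterwards. *It decreases throughout the non-Markovian region if and only if*

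$$
\Omega\le\Omega_c=\frac\gamma2\sqrt{\sqrt6-2}\approx0.335\,\gamma. \tag{20}
$$

For $\Omega<\Omega_c$ the decline already begins in the Markovian region. For $\Omega>\Omega_c$, a range of non-Markovian couplings absorbs more power than every Markovian one. A decline of power with $J$ is thus neither necessary nor sufficient for memory.

These comparisons keep the bath fixed and vary $J$. The optimum can also be expressed through the mean relaxation time $T_1=\int_0^\infty\sqrt V\,dt$. At resonance, multiplying (7) by $\dot g$ and by $g$ and integrating gives $T_1=K^2/2\gamma J^2$. Hence

$$
\Phi_*=\frac{\zeta}{2T_1}.
$$

This is the saturation flux of a memoryless qubit with the same $T_1$. In line with [11], the gain comes from relaxation speeds that no Markovian coupling to this TQ can reach.

### D. Finite times and longer memories

Now replace the TQ by an open chain of any finite length, with arbitrary exchange couplings and with the bath attached to its last qubit. All qubits have frequency $\omega$ and start in their thermal states. Switch on the resonant drive at $t=0$.

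Appendix C shows that (8) still holds for the undriven map, with a real amplitude $g$. It also shows that, *for every $\Omega$,*

$$
\ddot W(t)=\frac{\omega\zeta\Omega^2}{2}\,h(t)\,g(t),\qquad \dot h(t)=-\Omega^2\int_0^tg(t-s)h(s)\,ds, \tag{21}
$$

where $h(0)=1$ and $|g|,|h|\le1$.

A single work curve, at any known nonzero amplitude, therefore determines the undriven dynamics. Indeed, the Taylor coefficient of $h$ of order $k$ involves only those of $g$ up to order $k-2$. The coefficients of the entire function $g$ then follow recursively from those of $hg$.

There is also a direct test. *The undriven CQ is Markovian if and only if*

$$
\left(1-\tfrac12\Omega^2t_1^2\right)|\ddot W(t_2)|\le|\ddot W(t_1)|\qquad\text{for all }\Omega\text{ and }0\le t_1<t_2. \tag{22}
$$

To see this, note that (21) gives $h(t)\ge1-\Omega^2t^2/2$. Together with $|h|\le1$, a nonincreasing $|g|$ implies (22). Conversely, dividing (22) by $\Omega^2$ and letting $\Omega\to0$ gives $|g(t_2)|\le|g(t_1)|$.

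## V. Conclusions

We have found the largest long-time power that any local drive can deliver to a qubit exchange-coupled to a thermally damped qubit. It decides whether the undriven dynamics has memory and, at resonance, fixes the amount. This turns the numerical diagnostic of [12] into an equivalence and reverses its direction: with the drive optimized and the bath fixed, more memory means more work.

All results concern the master equation (2), whose validity for a given device and drive must be assessed separately. For Ising coupling the resonant threshold is exact, while the optimal power is determined up to relative corrections of order $1/\omega$. Whether the ceiling $\kappa/10$ also holds for all Markovian chains remains open.

## Appendix A: The threshold for Ising coupling

Without driving, (4) splits into two sectors. The variables $(y_1,y_2,y_3,y_4)=(r_x,r_y,p_z,q_z)$ obey

$$
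\dot y_1=-\omega_1y_2,\quad \dot y_2=\omega_1y_1-2Jy_3,\quad \dot y_3=2Jy_2-\omega y_4-\gamma y_3,\quad \dot y_4=\omega y_3-\gamma y_4 .
$$

Let $y$ and $y'$ be the solutions starting from the first two unit vectors, and let $\mu_{ij}=y_iy_j'-y_jy_i'$. Differentiation shows that

$$
(r_z,p_x,p_y,q_x,q_y,m)=(\mu_{12},\mu_{23},-\mu_{13},\mu_{24},-\mu_{14},\mu_{34})
$$

solves the homogeneous equations of the other sector. Hence $D=A_{zz}$ equals the determinant of the transverse block of $A$, and $V=D^2$.

The function $D$ is analytic, starts at 1 and tends to 0. So $V$ is nonincreasing exactly when $f=-e^{\gamma t}\dot D$ is nonnegative.

Set $\omega_1=\omega$, and let $\hat r,\hat m$ be the Laplace transforms of $e^{\gamma t}r_z$ and $e^{\gamma t}m$ for this solution. Eliminating the correlations gives

$$
\begin{aligned}
(s-\gamma)\hat r-1&=-w_-(\hat r-\hat m)-w_+(\hat r+\hat m),\\
(s+\gamma)\hat m&=w_-(\hat r-\hat m)-w_+(\hat r+\hat m),
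\end{aligned}
$$

where $w_-=2J^2/s$ and $w_+=2J^2s/(s^2+4\omega^2)$. The Laplace transform of $f$ is then

$$
\hat f=1-(s-\gamma)\hat r=4J^2\,\frac{s^3+\gamma s^2+(2\omega^2+4J^2)s+2\gamma\omega^2}{s\,Q(s^2)}, \tag{A1}
$$

with

$$
Q(z)=z^2+(4\omega^2+8J^2-\gamma^2)z+16J^2(\omega^2+J^2)-4\gamma^2\omega^2 .
$$

Suppose first that $Q(0)\le0$. Then $Q(s^2)=(s^2-x^2)(s^2+y^2)$ for some numbers $x,y\ge0$, and

$$
\frac{\hat f}{4J^2}=\frac12\left(\frac1{s^2-x^2}+\frac1{s^2+y^2}\right)+\left(\gamma+\frac{\gamma^2}{2s}+\frac{2\gamma\omega^2}{s^2}\right)\frac{s}{Q(s^2)} .
$$

The first term is the transform of $\frac12[\sinh(xt)/x+\sin(yt)/y]\ge0$. The factor $s/Q$ is the transform of $(\cosh xt-\cos yt)/(x^2+y^2)\ge0$, and division by $s$ preserves nonnegativity. Degenerate cases follow by taking limits. Thus $f\ge0$.

Suppose now that $Q(0)>0$. Since $\gamma\le2\omega$, $Q$ has positive coefficients and no root in $[0,\infty)$. By the Routh–Hurwitz criterion, the cubic in (A1) has no zero with $\mathrm{Re}\,s\ge0$, so it cancels no pole there.

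If $Q$ has nonreal roots or a double root, $f$ is dominated by an oscillation of growing amplitude and changes sign. Otherwise $f$ is a constant plus two sinusoids. It is negative for small $t<0$, because $f(0)=0$ and $\dot f(0)=4J^2$. By almost periodicity it is then also negative at arbitrarily late times.

Memory is therefore present exactly when $Q(0)>0$, which gives (11).

## Appendix B: The power for Ising coupling

The difference of two solutions of (4) solves the homogeneous system. By (5), its components $\mathbf p,\mathbf q,m$ are square integrable in time. Hence $P$ does not depend on the initial state, and we may start from the maximally mixed one.

The solution is then $\zeta$ times the solution for a zero-temperature bath with the same $\gamma$. In particular, $|\mathbf r|,|m|\le\zeta$.

Put $X=\overline{|\mathbf p|^2}$ and $Y=\overline{|\mathbf q|^2}$. Inequality (15) still holds, so $X+Y\le2\bar u(\zeta-\bar u)\le\zeta^2/2$. Averaging the derivative of $|\mathbf r|^2+|\mathbf p|^2$ gives $\overline{\mathbf p\cdot\mathbf q}=-\gamma X/\omega$. Averaging the derivative of $\mathbf p\cdot\mathbf q$ then gives

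$$
\omega(Y-X)=\overline{\mathbf q\cdot(\mathbf a\times\mathbf r)-m\,\mathbf a\cdot\mathbf p}+\frac{2\gamma^2X}{\omega}\le2J\zeta\sqrt{2(X+Y)}+\frac{2\gamma^2X}{\omega}.
$$

Thus $Y-X\le2\varepsilon\zeta^2$, where $\varepsilon=J/\omega+\gamma^2/2\omega^2$. The equation for $m$ gives $J\bar q_x=\gamma\bar u$, so

$$
\gamma^2\bar u^2/J^2\le Y\le\bar u(\zeta-\bar u)+\varepsilon\zeta^2 .
$$

For $z=\bar u/\zeta$ this reads $z^2\le\eta(z+\varepsilon)$, which implies $z\le\eta+\varepsilon$. Since $\bar E=J\bar p_x\le J\zeta$, Eq. (12) yields (18).

Now take $\omega_1=\omega$ and the drive $\lambda_0\sin(\omega t)\sigma_x$. In the rotating frame, the vector $\mathbf x$ of all ten variables obeys

$$
\dot{\mathbf x}=[G+G_1(t)]\mathbf x+\mathbf c .
$$

Here $G$ is the invertible generator of the exchange model with $\Omega=\lambda_0$, up to a rotation about $\mathbf e_z$. The term $G_1$ is a combination of $\cos2\omega t$ and $\sin2\omega t$ with coefficients independent of $\omega$.

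It has a primitive of size $O(1/\omega)$, and $\dot{\mathbf x}$ is bounded uniformly in $\omega$. Integration by parts therefore gives $\overline{G_1\mathbf x}=O(1/\omega)$, and hence $\bar{\mathbf x}=-G^{-1}\mathbf c+O(1/\omega)$. With $|E|\le J$ and $\lambda_0=\sqrt2J$, we obtain $2P/\kappa\omega=\eta+O(1/\omega)$.

## Appendix C: Chains of arbitrary length

Label the qubits $1,\dots,L$, with the CQ first, and write $X_k,Y_k,Z_k$ for their Pauli operators. In the rotating frame,

$$
H=\frac\Omega2X_1+\sum_{k=1}^{L-1}\frac{J_k}{2}\left(X_kX_{k+1}+Y_kY_{k+1}\right).
$$

We use the auxiliary-spin construction for boundary fields [15]. Add a qubit 0 in the state $X_0=1$, and replace the drive operator $X_1$ by $X_0X_1$. This leaves the dynamics unchanged, because $X_0$ is conserved.

Define the Majorana operators $\tilde X_k=Z_0\cdots Z_{k-1}X_k$ and $\tilde Y_k=Z_0\cdots Z_{k-1}Y_k$, and arrange them as

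$$
(\chi_0,\chi_1,\chi_2,\dots)=(\tilde Y_0,\pm\tilde X_1,\pm\tilde Y_2,\dots),\qquad(\psi_1,\psi_2,\dots)=(\tilde Y_1,\pm\tilde X_2,\dots).
$$

With $J_0=\Omega$, the signs can be chosen successively so that

$$
H=\frac i2\sum_{k=0}^{L-1}J_k\chi_k\chi_{k+1}+\frac i2\sum_{k=1}^{L-1}J_k\psi_k\psi_{k+1}.
$$

Each $i\chi_j\psi_k$ is a Pauli string. Its factor on qubit $L$ is the identity, a transverse Pauli operator, or $Z_L$, according as none, one or both of its indices equal $L$. The matrix $C_{jk}=\langle i\chi_j\psi_k\rangle$ therefore obeys

$$
\dot C=MC+CM_0^{\mathsf T}+\text{const}. \tag{C1}
$$

The nonzero entries of $M$ are $M_{k,k+1}=-M_{k+1,k}=J_k$ and $M_{LL}=-\gamma$. The matrix $M_0$ is $M$ without row and column 0. Note that $C_{01}=\pm r_y$ and $C_{11}=\pm r_z$.

Set $h=(e^{Mt})_{00}$ and $g=(e^{M_0t})_{11}$. Both are bounded by 1 in modulus, because $M+M^{\mathsf T}\le0$. Eliminating components $1,\dots,L$ from $\dot y=My$ gives the equation for $h$ in (21).

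At $\Omega=0$, Eq. (C1) propagates $r_y$ with the factor $g$ and $r_z+\zeta$ with the factor $g^2$. Rotation symmetry gives the factor $g$ for $r_x$ as well, which proves (8).

For $\Omega\ne0$, differentiate (C1) to obtain

$$
\dot C(t)=e^{Mt}\,\dot C(0)\,e^{M_0^{\mathsf T}t}.
$$

The thermal product state is stationary without the drive, and its only nonzero entries are the $C_{kk}$. The only nonzero entry of $\dot C(0)$ is therefore $\dot C_{01}(0)$, corresponding to $\dot r_y(0)=\Omega\zeta$. It follows that $\dot r_y=\Omega\zeta\,hg$. Finally $\dot W=\omega\Omega r_y/2$, which gives (21).

## References

[1] H.-P. Breuer and F. Petruccione, *The Theory of Open Quantum Systems* (Oxford University Press, 2002).

[2] H.-P. Breuer, E.-M. Laine and J. Piilo, Phys. Rev. Lett. **103**, 210401 (2009).

[3] Á. Rivas, S. F. Huelga and M. B. Plenio, Phys. Rev. Lett. **105**, 050403 (2010).

[4] S. Lorenzo, F. Plastina and M. Paternostro, Phys. Rev. A **88**, 020102(R) (2013).

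[5] B. Bylicka, M. Tukiainen, D. Chruściński, J. Piilo and S. Maniscalco, arXiv:1504.06533.

[6] P. Strasberg and M. Esposito, Phys. Rev. Lett. **121**, 040601 (2018).

[7] G. Zambon and G. Adesso, arXiv:2411.05559.

[8] A. Ask and G. Johansson, arXiv:2102.11140.

[9] B. G. Banigi, E. Lutz and M. Paternostro, arXiv:2606.05904.

[10] P. Abiuso and V. Giovannetti, arXiv:1902.07356.

[11] K. Ptaszyński, arXiv:2203.14671.

[12] S. Hamedani Raja, M. Borrelli, R. Schmidt, J. P. Pekola and S. Maniscalco, arXiv:1708.04458.

[13] S. Pang, T. A. Brun and A. N. Jordan, arXiv:1712.10109.

[14] M. Yao, A. Lingenfelter, R. Belyansky, D. Roberts and A. A. Clerk, arXiv:2407.12750.

[15] J. H. P. Colpa, J. Phys. A **12**, 469 (1979); T. Prosen, New J. Phys. **10**, 043026 (2008).

[16] S. C. Hou, X. X. Yi, S. X. Yu and C. H. Oh, arXiv:1102.4659.

[17] P. Solinas, D. V. Averin and J. P. Pekola, Phys. Rev. B **87**, 060508(R) (2013).

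[18] S. Sauer, C. Gneiting and A. Buchleitner, Phys. Rev. Lett. **111**, 030405 (2013).
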